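\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\p}{\partial}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{A short proof of the stability of cylindrical transonic shocks under three dimensional perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Weng and Xin that every cylindrically symmetric transonic shock of the steady Euler system persists, and is locally unique, under small three dimensional $C^{2,\alpha}$ perturbations of the supersonic flow and the exit pressure. The subsonic flow is $C^{2,\alpha}$ and the shock front is $C^{3,\alpha}$. We label each streamline by its point on the shock and integrate the momentum equations by Weber's transformation. The free boundary problem then becomes one equation for a smooth map between H\"older spaces, whose linearization is inverted through one scalar elliptic problem. An appendix shows that the $C^{2,\alpha}$ bound has to be required of the supersonic flow itself, and not only of its inlet values.
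\end{abstract}

\section{Introduction and main results}

Courant and Friedrichs \cite{cf48} described how a supersonic stream in the widening part of a nozzle meets a high exit pressure: it passes through a shock, and that pressure selects the position of the shock. We consider this problem for the steady Euler system of a polytropic gas,
\begin{equation}\label{euler}
\dv(\rho\bu)=0,\qquad \rho(\bu\cdot\nabla)\bu+\nabla P=0,\qquad \bu\cdot\nabla K=0 .
\end{equation}
Here $\bu$ is the velocity, $\rho$ the density, and $P=K\rho^\gamma$ the pressure, with $\gamma>1$ and $K$ an increasing function of the entropy. The sound speed $c$ and the Bernoulli quantity $B$ are given by
\begin{equation}\label{bern}
c^2=\gamma K\rho^{\gamma-1},\qquad B=\tfrac12|\bu|^2+\tfrac{\gamma}{\gamma-1}K\rho^{\gamma-1}.
\end{equation}

In a straight duct the unperturbed shock can sit anywhere. For that case see \cite{cf03,xy05} on potential flow and \cite{chen08,cy08,fx21} on the Euler system. In a divergent nozzle the exit pressure fixes the symmetric shock. Its stability was proved by Li, Xin and Yin \cite{lxy13} in two dimensions, and by Weng, Xie and Xin \cite{wxx} for axisymmetric perturbations. Liu, Xu and Yuan \cite{lxy16} allowed general perturbations of a spherical shock, under a structural condition on the background. Weng and Xin \cite{wx} then treated every cylindrical shock, by their deformation-curl decomposition. The later three dimensional results known to us \cite{wzz,w25,wz26,wy26,zz26} rest on the same decomposition. Our aim is a simpler proof of the theorem of \cite{wx}.

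In cylindrical coordinates $(r,\theta,x_3)$, write $\bu=U_1\mathbf e_r+U_2\mathbf e_\theta+U_3\mathbf e_3$ and $\Psi=(U_1,U_2,U_3,P,K)$. Fix $0<r_1<r_2$, $\theta_0\in(0,\frac\pi2)$ and $\alpha\in(0,1)$. The nozzle is
\[
\Omega=(r_1,r_2)\times E,\qquad E=(-\theta_0,\theta_0)\times(-1,1).
\]
The background is any cylindrically symmetric transonic shock \cite[Section 147]{cf48}. It consists of a radius $r_s\in(r_1,r_2)$ and two smooth solutions $\bar\Psi^\pm(r)=(\bar U^\pm,0,0,\bar P^\pm,\bar K^\pm)$ of \eqref{euler} with $\bar U^\pm>0$. The flow $\bar\Psi^-$ is supersonic on $[r_1,r_2]$, and $\bar\Psi^+$ is subsonic on a neighbourhood of $[r_s,r_2]$. They have the same constant Bernoulli quantity and the same constant mass flux $\bar m=r\bar\rho^\pm\bar U^\pm$. With $[f]=f^+-f^-$, they satisfy at $r=r_s$
\begin{equation}\label{back}
\bar m[\bar U]+r_s[\bar P]=0,\qquad \sigma:=-[\bar U]>0,\qquad [\bar K]>0 .
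\end{equation}

We look for a front $r=\xi(\theta,x_3)$ and a solution $\Psi^+$ of \eqref{euler} in $\Omega^+=\Omega\cap\{r>\xi\}$ with the boundary conditions
\begin{equation}\label{bc}
U_2|_{\theta=\pm\theta_0}=0,\qquad U_3|_{x_3=\pm1}=0,\qquad P|_{r=r_2}=P_e+\epsilon P_{ex},
\end{equation}
where $P_e=\bar P^+(r_2)$. On the front, $\Psi^+$ is joined to the supersonic flow $\Psi^-$ by the Rankine-Hugoniot conditions
\begin{equation}\label{rh}
[\rho\bu\cdot\mathbf n]=0,\qquad [\rho(\bu\cdot\mathbf n)\bu+P\mathbf n]=0,\qquad [B]=0,
\end{equation}
where $\mathbf n=\mathbf e_r-\xi^{-1}\p_\theta\xi\,\mathbf e_\theta-\p_{x_3}\xi\,\mathbf e_3$. The compatibility conditions for a flow are
\begin{equation}\label{cp}
\begin{cases}
U_2=\p_\theta^2U_2=0,\quad \p_\theta(U_1,U_3,P,K)=0&\text{on }\theta=\pm\theta_0,\\
U_3=\p_{x_3}^2U_3=0,\quad \p_{x_3}(U_1,U_2,P,K)=0&\text{on }x_3=\pm1.
\end{cases}
\end{equation}
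The data are those of the free boundary problem solved in \cite{wx}:
\begin{gather}
\Psi^-\text{ satisfies \eqref{euler} and \eqref{cp}},\qquad \|\Psi^--\bar\Psi^-\|_{C^{2,\alpha}(\overline\Omega)}\le C_0\epsilon,\label{up}\\
P_{ex}\in C^{2,\alpha}(\overline E),\qquad \p_\theta P_{ex}|_{\theta=\pm\theta_0}=0,\qquad \p_{x_3}P_{ex}|_{x_3=\pm1}=0.\label{pex}
\end{gather}

\begin{theorem}[Weng and Xin {\cite[Theorem 1.2]{wx}}]\label{existence}
Assume \eqref{up} and \eqref{pex}. There are $\epsilon_0,C_*>0$, depending only on the nozzle, the background, $\alpha$, $C_0$ and $\|P_{ex}\|_{C^{2,\alpha}}$, such that for $0<\epsilon<\epsilon_0$ the problem \eqref{euler}, \eqref{bc}, \eqref{rh} has exactly one solution $(\Psi^+,\xi)$ with the following properties.
\begin{enumerate}[(1)]
\item The front satisfies $\|\xi-r_s\|_{C^{3,\alpha}(\overline E)}\le C_*\epsilon$ and
\begin{equation}\label{cpxi}
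\p_\theta\xi=\p_\theta^3\xi=0\ \text{ on }\theta=\pm\theta_0,\qquad \p_{x_3}\xi=\p_{x_3}^3\xi=0\ \text{ on }x_3=\pm1 .
\end{equation}
\item The flow satisfies $\|\Psi^+-\bar\Psi^+\|_{C^{2,\alpha}(\overline{\Omega^+})}\le C_*\epsilon$, the conditions \eqref{cp}, and the entropy condition $K^+>K^-$ on the front.
\end{enumerate}
Uniqueness still holds if $C_*\epsilon$ is replaced in both bounds by a small constant independent of $\epsilon$.
\end{theorem}

\begin{remark}\label{inlet}
The wording differs from that of \cite{wx} in one respect, and the change is necessary. There one prescribes $\Psi^-|_{r=r_1}=\bar\Psi^-(r_1)+\epsilon\Psi_0$, with $\Psi_0\in C^{2,\alpha}(\overline E)$ satisfying \eqref{cp}. The bound in \eqref{up} is then quoted from hyperbolic theory \cite[Lemma 1.1]{wx}, and the inlet data enter the proof only through \eqref{up}. But hyperbolic systems in several space variables do not preserve H\"older regularity. Proposition \ref{counter} gives such a $\Psi_0$ for which no solution with (1) and (2) exists. We therefore state \eqref{up} as the hypothesis. The Appendix derives it for smoother inlet data, and shows that $C^{2,\alpha}$ inlet data still give a shock solution of lower regularity. The proof of Theorem \ref{existence} does not use the Appendix.
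\end{remark}

The proof has two ingredients. First, we use coordinates in which the streamlines are straight and start on the shock. Then $K$ and $B$ are functions of two variables, and the coordinate map is an explicit integral of the unknowns. Second, the momentum equations and the two tangential jump conditions together say that one vector field $\bw$ vanishes. This field is a sum of terms $f\nabla g$, so its curl is as regular as $\bw$ itself. Once this fact is built into the target space, the problem is given by a smooth map with an invertible linearization.

As a result, several parts of the argument in \cite{wx} are not needed: the transport equation for the vorticity, the enlarged div-curl system and its auxiliary unknown, the second order boundary condition on the shock, and the comparison of the trajectories of two iterates. No nonlinear remainder is computed, and the compatibility conditions follow at the end from uniqueness.

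Several ideas are borrowed. The integrated momentum equation is Weber's transformation \cite{weber}; see also \cite{serrin}. That the Euler equations become smooth in Lagrangian variables was exploited by Ebin and Marsden \cite{em} for unsteady flow. Lagrangian coordinates were used for plane and axisymmetric transonic shocks in \cite{lxy13,wxx}, and reflection across flat walls in \cite{cy08,wx}. From \cite{wx} we keep the radial stretching and the contraction in a weaker norm. Our scalar problem \eqref{scalar} is a conservative form of the nonlocal problem found there, and it too is solved by the Fredholm alternative and separation of variables.

Section \ref{reform} reduces Theorem \ref{existence} to an equation on a fixed domain. Section \ref{proof} solves that equation. The Appendix concerns the supersonic flow.

\section{The reformulation of the problem along streamlines}\label{reform}

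\subsection{The periodic problem}

Extend a flow across $\theta=\pm\theta_0$ with $U_2$ odd and the other components even. Extend it across $x_3=\pm1$ with $U_3$ odd and the other components even. Extend $\xi$ and $P_{ex}$ evenly. The extensions are defined for $(\theta,x_3)$ in the torus
\[
\T=(\mathbb R/4\theta_0\mathbb Z)\times(\mathbb R/4\mathbb Z).
\]
The conditions \eqref{cp}, \eqref{pex} and \eqref{cpxi} say exactly that the extensions of $\Psi$, $P_{ex}$ and $\xi$ remain $C^{2,\alpha}$, $C^{2,\alpha}$ and $C^{3,\alpha}$. Written in cylindrical coordinates, \eqref{euler} and \eqref{rh} are invariant under these reflections. We therefore study the \emph{periodic problem}: solve \eqref{euler} in $\Omega_\xi=\{\xi\le r\le r_2\}\subset\mathbb R\times\T$, with \eqref{rh} and the exit condition in \eqref{bc}.

\subsection{The equations and the Rankine-Hugoniot conditions}

Below, the indices $i,l$ run over $1,2,3$ and $j$ runs over $2,3$. Put $(D_1,D_2,D_3)=(\p_r,\p_\theta,\p_{x_3})$ and
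\[
(u_1,u_2,u_3)=(U_1,rU_2,U_3),\qquad (u^1,u^2,u^3)=(U_1,U_2/r,U_3),\qquad T=\frac{\rho^{\gamma-1}}{\gamma-1}.
\]
Then $|\bu|^2=\sum u_iu^i$, and \eqref{bern} gives
\begin{equation}\label{gibbs}
dB=\tfrac12d|\bu|^2+\rho^{-1}dP+T\,dK .
\end{equation}
Since $(\bu\cdot\nabla)\bu=\curl\bu\times\bu+\frac12\nabla|\bu|^2$, the system \eqref{euler} takes Crocco's form
\begin{equation}\label{crocco}
\begin{gathered}
\sum_iD_i(r\rho u^i)=0,\qquad \sum_iu^iD_iK=0,\\
\mathcal C_l:=\sum_iu^i(D_iu_l-D_lu_i)+D_lB-TD_lK=0 .
\end{gathered}
\end{equation}
Note the identity
\begin{equation}\label{along}
\sum_lu^l\mathcal C_l=\sum_lu^l(D_lB-TD_lK).
\end{equation}
In particular $B$, like $K$, is constant on the streamlines of a solution.

On the front put $m^\pm=\xi\big(\rho(u^1-\sum_ju^jD_j\xi)\big)^\pm$. The first two conditions in \eqref{rh} read $[m]=0$, $[mu_1]+\xi[P]=0$ and $[mu_j]=\xi[P]D_j\xi$. Near the background $m^->0$, so \eqref{rh} is equivalent to
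\begin{equation}\label{rh2}
[m]=0,\qquad m^-[u_1]+\xi[P]=0,\qquad [u_j+u_1D_j\xi]=0,\qquad [B]=0 .
\end{equation}

\subsection{The streamline coordinates and Weber's transformation}

From now on we drop the superscript $+$. Let $\D=[r_s,r_2]\times\T$, with points $y=(y_1,y')$. The symbols $\p_i,\nabla,\dv,\curl,\Delta$ now denote the Euclidean operators in $y$, and functions on $\T$ are also regarded as functions on $\D$. Put
\[
If(y)=\int_{r_s}^{y_1}f(t,y')\,dt .
\]
For $k=1,2$, the unknown $V$ and a parameter $q$ range over
\begin{align*}
V=(\bv,\kappa,\zeta)&\in\mathcal X_k:=C^{k,\alpha}(\D)^3\times C^{k,\alpha}(\T)\times C^{k+1,\alpha}(\T),\\
q=(h,p)&\in\mathcal Q_k:=C^{k,\alpha}(\T)^5\times C^{k,\alpha}(\T).
\end{align*}
Both norms are written $\|\cdot\|_k$, and are normalized so that $\|\cdot\|_1\le\|\cdot\|_2$.

For small $(V,q)$ we make the following definitions. The front is $\xi=r_s+\zeta$. The state just ahead of it is $\bar\Psi^-(\xi)+h$, which determines functions $u_i^-,P^-,B^-,m^-$ on $\T$. The radius and the state behind the front are the functions on $\D$ given by
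\begin{equation}\label{state}
R=y_1+\frac{r_2-y_1}{r_2-r_s}\zeta,\qquad u_1=\bar U(R)+v_1,\quad u_j=v_j,\qquad K=\bar K+\kappa,\quad B=B^- .
\end{equation}
They determine $u^i$ (with $r=R$) and, by \eqref{bern}, also $\rho,P,T$. Finally, define $X:\D\to\mathbb R\times\T$ by
\begin{equation}\label{X}
X^1=R,\qquad X^j=y_j+I(\lambda u^j),\qquad\text{where }\lambda=\p_1R/u^1>0 .
\end{equation}
Thus $\p_1X^i=\lambda u^i$ and $X(r_s,y')=(\xi(y'),y')$.

The map $X$ is a diffeomorphism onto $\Omega_\xi$. Indeed, $X-y$ is periodic and small in $C^1$ on the convex slab that covers $\D$, so $X$ is an embedding. It maps the two components of $\p\D$ onto the front and the exit. The image of the interior is bounded, and is open and closed in the complement of these two surfaces. Hence it is the region between them. We may thus regard \eqref{state} as a flow $\Psi$ on $\Omega_\xi$, for which $K$ and $B$ are constant on streamlines and $[B]=0$.

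With $J=R\rho\,(u^1,u^2,u^3)$, introduce the mass flux and Weber's field
\begin{align}
m&=\det(J,\p_2X,\p_3X),\label{m}\\
\bw&=\sum_iu_i\nabla X^i-\nabla I(\lambda|\bu|^2)-I(\lambda T)\nabla K+I(\lambda)\nabla B-u_1^-\nabla\xi-\sum_ju_j^-\nabla y_j .\label{w}
\end{align}
It is immediate from \eqref{X} that
\begin{equation}\label{trace}
w_1\equiv0,\qquad w_j|_{y_1=r_s}=[u_j+u_1\p_j\xi],\qquad m|_{y_1=r_s}=m^+ .
\end{equation}
Now differentiate in $y_1$. Since $\p_1X$ is a multiple of $J$, and $\p_1\p_jX=\p_j\p_1X$, the chain rule gives
\begin{align}
\p_1m&=\det(\p_1J,\p_2X,\p_3X)+\det(\p_1X,\p_2J,\p_3X)+\det(\p_1X,\p_2X,\p_3J)\label{dm}\\
&=\det(\nabla X)\sum_iD_i(r\rho u^i),\notag\\
\p_1w_j&=\sum_i(\p_1u_i\,\p_jX^i-\p_ju_i\,\p_1X^i)+\lambda(\p_jB-T\p_jK)=\lambda\sum_l\mathcal C_l\,\p_jX^l .\label{dw}
\end{align}
Accordingly we set
\begin{equation}\label{F}
F(V,q)=\Big(\p_1m,\ \ \bw,\ \ [m],\ \ m^-[u_1]+\xi[P],\ \ P|_{y_1=r_2}-P_e-p\Big).
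\end{equation}
The actual value of the parameter is
\[
q(\zeta)=\big((\Psi^--\bar\Psi^-)(r_s+\zeta(y'),y'),\ \epsilon P_{ex}\big).
\]

\begin{lemma}[Equivalence]\label{equiv}
Let $k\in\{1,2\}$, and let $\epsilon$ be small.
\begin{enumerate}[(1)]
\item Suppose that $\eta=\|V\|_k+\|q(\zeta)\|_k$ is small. The pair $(\Psi,\xi)$ built from $(V,q(\zeta))$ satisfies $\|\Psi-\bar\Psi\|_{C^{k,\alpha}(\Omega_\xi)}\le C\eta$. It solves the periodic problem if and only if $F(V,q(\zeta))=0$.
\item Every solution of the periodic problem for which $\eta'=\|\Psi-\bar\Psi\|_{C^{2,\alpha}}+\|\xi-r_s\|_{C^{3,\alpha}}$ is small is built in this way from some $V$ with $\|V\|_2\le C\eta'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{state}, $\Psi\circ X-\bar\Psi(R)$ is $O(\eta)$ in $C^{k,\alpha}$. Since $X^{-1}$ is bounded in $C^{k,\alpha}$, the estimate follows. By \eqref{dm}, $\p_1m=0$ is the continuity equation. By \eqref{along}, $\sum\mathcal C_l\,\p_1X^l=0$ holds automatically. Hence \eqref{trace} and \eqref{dw} show that $\bw=0$ if and only if all $\mathcal C_l$ vanish and $[u_j+u_1\p_j\xi]=0$. The last three components of $F$ are the two remaining conditions in \eqref{rh2} and the exit condition.

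(2) Let $\zeta=\xi-r_s$, and define $R$ by \eqref{state}. Follow the streamline $d(\theta,x_3)/dr=(u^2,u^3)/u^1$ from the point $(\xi(y'),y')$. Along it $r-\xi(\theta,x_3)$ increases, so it stays in $\Omega_\xi$ until $r=r_2$. Let $X(y)$ be its point of radius $R(y)$. The flow of a $C^{2,\alpha}$ vector field is $C^{2,\alpha}$, so $X$ is bounded in $C^{2,\alpha}$. Put
\[
\bv=(u_1-\bar U,u_2,u_3)\circ X,\qquad \kappa=K(\xi(y'),y')-\bar K .
\]
Then $\|V\|_2\le C\eta'$. The relations \eqref{state} hold because $K,B$ are constant on streamlines and $[B]=0$. The relations \eqref{X} are the integrated streamline equation.
\end{proof}

It remains to prove the following statement.

\begin{theorem}\label{main}
Assume \eqref{up} and \eqref{pex}. There are $\delta,\epsilon_0,C>0$ such that, for $0<\epsilon<\epsilon_0$, the equation $F(V,q(\zeta))=0$ has exactly one solution with $\|V\|_2\le\delta$. It satisfies $\|V\|_2+\|q(\zeta)\|_2\le C\epsilon$.
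\end{theorem}

\begin{proof}[Proof of Theorem \ref{existence} from Theorem \ref{main}]
By Lemma \ref{equiv}, the periodic problem has a solution that obeys the two estimates in Theorem \ref{existence}, and it has no other solution in a fixed neighbourhood of the background. The data are invariant under the reflections in the walls, so this solution is invariant too. This gives \eqref{cp}, which contains the slip conditions, and \eqref{cpxi}. For small $\epsilon$ the flow is subsonic, and $[K]>0$ by \eqref{back}. Finally, a nearby solution in the nozzle that satisfies \eqref{cp} and \eqref{cpxi} extends to a nearby periodic solution. It is therefore the one just found.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Throughout, $k\in\{1,2\}$. The target space for $\bw$ is
\[
\mathcal W_k=\big\{\bw=(0,w_2,w_3):\ \bw\in C^{k-1,\alpha}(\D),\ \ \curl\bw\in C^{k-1,\alpha}(\D),\ \ \bw(r_s,\cdot)\in C^{k,\alpha}(\T)\big\},
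\]
where the curl is taken in the sense of distributions. With the sum of the three norms it is a Banach space. Put $\mathcal Y_k=C^{k-1,\alpha}(\D)\times\mathcal W_k\times C^{k,\alpha}(\T)^3$.

\medskip
\textbf{Step 1.} \emph{The map $F$ is smooth from a neighbourhood of $0$ in $\mathcal X_k\times\mathcal Q_k$ to $\mathcal Y_k$.}

The space $C^{k,\alpha}$ is a Banach algebra on which $I$ is bounded. By Taylor's formula, $f\mapsto g(y,f)$ is a smooth map on it whenever $g$ is a smooth function. Hence the quantities in \eqref{state}, as well as $u_i^-,P^-,m^-,\rho,P,T,\lambda,J,X-y$ and $\p_1X$, depend smoothly on $(V,q)$ as elements of $C^{k,\alpha}$.

By the first line of \eqref{dm} and by \eqref{w}, $\p_1m$ and $\bw$ are smooth with values in $C^{k-1,\alpha}$. So is $\curl\bw$, because each term of \eqref{w} has the form $f\nabla g$ with $f,g$ of class $C^{k,\alpha}$, and
\[
\curl(f\nabla g)=\nabla f\times\nabla g .
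\]
By \eqref{trace}, the only derivatives that occur in $\bw(r_s,\cdot)$ and in the last three components of $F$ are $\p_j\zeta\in C^{k,\alpha}(\T)$. These terms are therefore smooth with values in $C^{k,\alpha}(\T)$.

\medskip
\textbf{Step 2.} \emph{Computation of $L=\p_VF(0,0)$.} We take $q=0$.

First let $\bv=0$ and $\kappa=0$. Then $X=(R,y')$, the two flows are $\bar\Psi^\pm$, and $m=m^-=\bar m$. Therefore
\[
F=\big(0,\ [\bar U](\xi)\nabla\zeta,\ 0,\ \bar m[\bar U](\xi)+\xi[\bar P](\xi),\ 0\big).
\]
By \eqref{back}, $F(0,0)=0$. The radial momentum equation gives $(\bar m\bar U^\pm+r\bar P^\pm)'=\bar P^\pm$. So the derivative in $\zeta$ is $(0,-\sigma\nabla\zeta,0,[\bar P]\zeta,0)$, where $[\bar P]=[\bar P](r_s)>0$.

Next let $\zeta=0$, so that $R=y_1$. A dot denotes the first variation in $(\bv,\kappa)$, and background quantities are evaluated at $y_1$. We make the invertible change of unknown
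\[
\tilde\bv=\big(v_1+\bar T\kappa/\bar U,\ v_2,\ v_3\big),
\]
and introduce the positive smooth functions of $y_1$
\[
d_1=y_1\bar\rho\Big(1-\frac{\bar U^2}{\bar c^2}\Big),\qquad d_2=\frac{\bar\rho}{y_1},\qquad d_3=y_1\bar\rho,\qquad b=y_1\bar\rho\Big(\frac{\bar T}{\bar U}+\frac{\bar U}{\gamma\bar K}\Big).
\]
From \eqref{gibbs} with $\dot B=0$, from $P=K\rho^\gamma$, and from \eqref{X}, we get in turn
\[
\dot P=-\bar\rho\bar U\tilde v_1,\qquad \dot\rho=\frac{\dot P}{\bar c^2}-\frac{\bar\rho\kappa}{\gamma\bar K},\qquad \bar m\dot X^j=I(d_j\tilde v_j).
\]
Here $m=y_1\rho u_1(\p_2X^2\p_3X^3-\p_3X^2\p_2X^3)$, and $\lambda|\bu|^2=u_1$ up to quadratic terms. Hence
\[
\dot m=d_1\tilde v_1-b\kappa+\sum_jI(d_j\p_j\tilde v_j),\qquad
\dot\bw=\bv-\nabla Iv_1-I(\bar T/\bar U)\nabla\kappa=\tilde\bv-\nabla I\tilde v_1 .
\]
On $y_1=r_s$ we also have $\bar mv_1+r_s\dot P=-\tau\kappa$, where $\tau=r_s(\bar\rho\bar T)(r_s)>0$. Altogether,
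\begin{equation}\label{L}
\begin{aligned}
L_1V&=\p_1(d_1\tilde v_1-b\kappa)+d_2\p_2\tilde v_2+d_3\p_3\tilde v_3,\\
L_2V&=\tilde\bv-\nabla(I\tilde v_1+\sigma\zeta),\\
L_3V&=(d_1\tilde v_1-b\kappa)|_{y_1=r_s},\qquad L_4V=[\bar P]\zeta-\tau\kappa,\qquad L_5V=-(\bar\rho\bar U\tilde v_1)|_{y_1=r_2}.
\end{aligned}
\end{equation}

\medskip
\textbf{Step 3.} \emph{Inversion of $L$.} The first lemma recovers the derivative that $\bw$ seems to lose.

\begin{lemma}\label{gain}
For every $\bw\in\mathcal W_k$ there is $\mathbf z\in C^{k,\alpha}(\D)^3$ with $\mathbf z-\nabla Iz_1=\bw$.
\end{lemma}

\begin{proof}
Continue $\bw$ a short distance across $y_1=r_s$ by the usual higher order reflection
\[
\bw(r_s-t,y')=6\bw(r_s+t,y')-8\bw(r_s+2t,y')+3\bw(r_s+3t,y').
\]
Do the same at $y_1=r_2$, and multiply by a cutoff in $y_1$ that equals $1$ on $[r_s,r_2]$. The reflection commutes with $\p_2,\p_3$ and matches $y_1$-derivatives up to order two. Since $\curl\bw=(\p_2w_3-\p_3w_2,-\p_1w_3,\p_1w_2)$, both $\bw$ and $\curl\bw$ remain $C^{k-1,\alpha}$. We regard them as fields on a flat three dimensional torus.

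On this torus solve $(1-\Delta)\mathbf A=\bw$. Then also $(1-\Delta)\curl\mathbf A=\curl\bw$, so $\mathbf A$ and $\curl\mathbf A$ are both $C^{k+1,\alpha}$ by interior Schauder regularity. Thus
\[
\bw=\mathbf z-\nabla\chi,\qquad\text{with}\quad \mathbf z=\mathbf A+\curl\curl\mathbf A\in C^{k,\alpha},\quad \chi=\dv\mathbf A\in C^{k,\alpha}.
\]
The function $\chi_0=\chi(r_s,\cdot)$ lies in $C^{k+1,\alpha}(\T)$, because $\p_j\chi_0=(z_j-w_j)(r_s,\cdot)\in C^{k,\alpha}(\T)$. Replace $(\mathbf z,\chi)$ by $(\mathbf z-\nabla\chi_0,\chi-\chi_0)$. Now $\chi(r_s,\cdot)=0$, and $w_1=0$ gives $\chi=Iz_1$.
\end{proof}

\begin{lemma}\label{elliptic}
For every constant $\mu>0$, the operator
\begin{equation}\label{scalar}
\mathcal A\phi=\Big(\sum_i\p_i(d_i\p_i\phi)-\mu b'\phi(r_s,\cdot),\ \ (d_1\p_1\phi-\mu b\phi)|_{y_1=r_s},\ \ \p_1\phi|_{y_1=r_2}\Big)
\end{equation}
is a bijection from $C^{k+1,\alpha}(\D)$ onto $C^{k-1,\alpha}(\D)\times C^{k,\alpha}(\T)^2$.
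\end{lemma}

\begin{proof}
We use the following case of \cite[Theorem 6.31]{gt}. On a smooth bounded domain, take a uniformly elliptic operator with smooth coefficients and no zeroth order term, and a boundary operator $\p_\nu+g$, where $\nu$ is a smooth field pointing strictly outward and $g>0$ is smooth. Together they map $C^{2,\alpha}$ isomorphically onto $C^{0,\alpha}\times C^{1,\alpha}$. This applies to $\D$, which is diffeomorphic to the region between two nested tori in $\mathbb R^3$.

In \eqref{scalar}, delete the term $\mu b'\phi(r_s,\cdot)$ and add $\phi(r_2,\cdot)$ to the last component. The resulting operator is an isomorphism for $k=1$. It is one for $k=2$ as well: take difference quotients in $y'$, and then read $\p_1^2\phi$ from the equation. Both changes are compact operators. So $\mathcal A$ is Fredholm of index zero, and it suffices to prove that it is injective.

Let $\mathcal A\phi=0$. Let $f(y_1)$ be any coefficient in the real Fourier series of $\phi(y_1,\cdot)$, with frequency $(\ell_2,\ell_3)$. Integrating the equation from $r_s$ gives
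\[
d_1f'=\mu b\,f(r_s)+I\big((d_2\ell_2^2+d_3\ell_3^2)f\big),\qquad f'(r_2)=0 .
\]
If $f(r_s)>0$, then $f'>0$ for as long as $f$ stays positive, and hence on all of $[r_s,r_2]$. This contradicts $f'(r_2)=0$. The same applies to $-f$, so $f(r_s)=0$. Then $f$ solves a homogeneous second order linear ODE with zero Cauchy data, and $f\equiv0$.
\end{proof}

\begin{proposition}\label{iso}
The operator $L:\mathcal X_k\to\mathcal Y_k$ is an isomorphism.
\end{proposition}

\begin{proof}
The pair $(L_2,L_4)$ maps onto $\mathcal W_k\times C^{k,\alpha}(\T)$: take $\zeta=0$, choose $\tilde\bv$ by Lemma \ref{gain}, and solve for $\kappa$. Put $\mu=[\bar P]/(\sigma\tau)>0$. Setting $\phi=I\tilde v_1+\sigma\zeta$ in \eqref{L}, we see that the kernel of $(L_2,L_4)$ is parametrized bijectively by
\[
\tilde\bv=\nabla\phi,\qquad \zeta=\phi(r_s,\cdot)/\sigma,\qquad \kappa=\mu\phi(r_s,\cdot),\qquad \phi\in C^{k+1,\alpha}(\D).
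\]
On this kernel $(L_1,L_3,L_5)V$ equals $\mathcal A\phi$, up to a nonzero constant factor in the last component. So $L$ is bijective by Lemma \ref{elliptic}. Its inverse is bounded by the open mapping theorem.
\end{proof}

\medskip
\textbf{Step 4.} \emph{The fixed point.} Let $G(V,q)=V-L^{-1}F(V,q)$. The inverses of $L$ for $k=1$ and $k=2$ agree on $\mathcal Y_2$, so this is unambiguous. For both values of $k$, the map $G$ is smooth near $0$, with $G(0,0)=0$ and $\p_VG(0,0)=0$. Hence there are $\delta,C_1>0$ such that
\begin{equation}\label{lip}
\|G(V,q)-G(\hat V,\hat q)\|_k\le\tfrac14\|V-\hat V\|_k+C_1\|q-\hat q\|_k
\end{equation}
whenever $V,\hat V,q,\hat q$ have $\|\cdot\|_k$-norm at most $\delta$.

Let $\mathcal B=\{\|V\|_2\le\delta\}$. For $V,\hat V\in\mathcal B$, the hypotheses \eqref{up} and \eqref{pex} give
\begin{equation}\label{q}
\|q(\zeta)\|_2\le C_2\epsilon,\qquad \|q(\zeta)-q(\hat\zeta)\|_1\le C_2\epsilon\|V-\hat V\|_1 .
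\end{equation}
The first bound is the chain rule. For the second, write the difference of the first components as
\[
(\zeta-\hat\zeta)\int_0^1\p_r(\Psi^--\bar\Psi^-)\big(r_s+t\zeta+(1-t)\hat\zeta,\,y'\big)\,dt ,
\]
and note that the integrand is $O(\epsilon)$ in $C^{1,\alpha}(\T)$. The derivative spent here is the only reason for working with two values of $k$.

Put $\mathcal TV=G(V,q(\zeta))$. For small $\epsilon$ and $V,\hat V\in\mathcal B$, \eqref{lip} and \eqref{q} yield
\[
\|\mathcal TV\|_2\le\tfrac14\|V\|_2+C_1C_2\epsilon\le\delta,\qquad \|\mathcal TV-\mathcal T\hat V\|_1\le\tfrac12\|V-\hat V\|_1 .
\]
By the Arzel\`a-Ascoli theorem, $\mathcal B$ is closed in $\mathcal X_1$. So $\mathcal T$ has exactly one fixed point in $\mathcal B$, and it satisfies $\|V\|_2\le\frac43C_1C_2\epsilon$. The fixed points of $\mathcal T$ are precisely the solutions of $F(V,q(\zeta))=0$. This proves Theorem \ref{main}, and with it Theorem \ref{existence}. \qed

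\section{Appendix: The supersonic flow}

Here we justify Remark \ref{inlet}. Consider the inlet condition
\begin{equation}\label{in}
\Psi^-(r_1,\cdot)=\bar\Psi^-(r_1)+\epsilon\Psi_0,
\end{equation}
where $\Psi_0$ is extended to $\T$ by reflection.

\begin{lemma}\label{super}
Let $k\in\{1,2\}$, $0<\beta<1$ and $\Psi_0\in H^{k+1+\beta}(\T)$. For small $\epsilon$, the problem \eqref{euler}, \eqref{in} has a unique Lipschitz solution on $[r_1,r_2]\times\T$. It is invariant under the reflections, and $\|\Psi^--\bar\Psi^-\|_{C^{k,\beta}}\le C\epsilon$. In particular, \eqref{up} holds if $\Psi_0\in H^{3+\alpha}(\T)$.
\end{lemma}

\begin{proof}
Write the continuity equation as $(\rho c^2)^{-1}\bu\cdot\nabla P+\dv\bu=0$, in the physical variables. Then \eqref{euler} is a symmetric system for $\Psi$, and the coefficient of $\p_r$ is positive definite when $U_1>c$. So $W=\Psi^--\bar\Psi^-$ solves a quasilinear symmetric hyperbolic system with time $r$, for which $0$ is a solution.

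For such a system on $\T$ and $s>2$, small $H^s$ data give a solution in $C([r_1,r_2];H^s)\cap C^1([r_1,r_2];H^{s-1})$. Its norm is at most a constant times that of the data, and it is unique among Lipschitz solutions. This is the local existence theorem together with its energy estimate; see \cite{kato} and \cite[Chapter 16]{taylor}.

Take $s=k+1+\beta$. By Sobolev embedding, $W$ is $O(\epsilon)$ in $C^{k,\beta}(\T)$ and $\p_rW$ is $O(\epsilon)$ in $C^{k-1,\beta}(\T)$, uniformly in $r$. Interpolation gives $\|W(r)-W(r')\|_{C^k(\T)}\le C\epsilon|r-r'|^\beta$. The equation then controls the derivatives in $r$. The symmetry follows from uniqueness, and it gives \eqref{cp} when $k=2$.
\end{proof}

If $\Psi_0\in C^{2,\alpha}(\overline E)$ satisfies \eqref{cp}, the lemma applies with $k=1$ and any $\beta<\alpha$. A $C^1$ flow in the nozzle with slip conditions reflects to a Lipschitz flow, so there is no other candidate for $\Psi^-$.

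\begin{remark}
For such $\Psi_0$ and small $\epsilon$ there is still a shock solution, with
\[
\|\Psi^+-\bar\Psi^+\|_{C^{1,\beta}}+\|\xi-r_s\|_{C^{2,\beta}}\le C\epsilon .
\]
To see this, use Section \ref{proof} with $k=1$ and exponent $\beta$. We have $\|q(\zeta)\|_1\le C\epsilon$ for $\|V\|_1\le\delta$, and $\mathcal T$ commutes with the reflections. By \eqref{lip}, $\mathcal T$ preserves the set of reflection invariant $V$ with $\|V\|_1\le C'\epsilon$, for a suitable $C'$. This set is convex, and compact in $C^1\times C^1\times C^2$. The map $\mathcal T$ is continuous on it in that topology, because $L$ is injective and the identity $L\mathcal TV=LV-F(V,q(\zeta))$ passes to uniform limits. Schauder's fixed point theorem and Lemma \ref{equiv}(1) give the solution. We do not claim uniqueness in this class.
\end{remark}

The last result is a form of the classical loss of regularity for waves outside $L^2$; compare \cite{littman}.

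\begin{proposition}\label{counter}
There is $\Psi_0\in C^{2,\alpha}(\overline E)$ satisfying \eqref{cp} with the following property. If $\Psi^-$ is given by \eqref{in}, then for any $P_{ex}$ and $C_*$, and all sufficiently small $\epsilon$, no solution has the properties (1) and (2) of Theorem \ref{existence}.
\end{proposition}

\begin{proof}
In this proof bars refer to $\bar\Psi^-$, and $\bar M=\bar U/\bar c>1$. Direct substitution shows that $(\phi_r,\phi_\theta/r,\phi_{x_3},-\bar\rho\bar U\phi_r,0)$ solves the linearization of \eqref{euler} at $\bar\Psi^-$ whenever
\begin{equation}\label{wave}
(a\phi_r)_r=\frac{\bar\rho}{r}\phi_{\theta\theta}+r\bar\rho\,\phi_{x_3x_3},\qquad a=r\bar\rho(\bar M^2-1)>0 .
\end{equation}
For integers $1\le n\le N$, this equation has the solution $Z_{nN}(r)\cos(n\pi\theta/\theta_0)\cos(N\pi x_3)$, where
\[
(aZ_{nN}')'+a\omega^2Z_{nN}=0,\quad Z_{nN}(r_1)=1,\quad Z_{nN}'(r_1)=0,\qquad \omega=\pi\Big(\frac{n^2(\theta_0r)^{-2}+N^2}{\bar M^2-1}\Big)^{1/2}.
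\]
In the variable $t=\int_{r_1}^r\omega\,dr$, the function $Y=(a\omega)^{1/2}Z_{nN}$ solves $Y_{tt}+(1+O(N^{-2}))Y=0$ on an interval of length $O(N)$, with $Y_t(0)/Y(0)=O(N^{-1})$. Hence
\[
Z_{nN}(r_s)=A_{nN}\cos\Phi_N(n)+O(N^{-1}),\qquad \Phi_N(n)=\int_{r_1}^{r_s}\omega\,dr,\qquad C^{-1}\le A_{nN}\le C,
\]
and the derivatives of $Z_{nN}$ of order $d\le2$ are $O(N^d)$.

As a function of real $n\in[0,N]$, $\Phi_N''$ lies between two positive constant multiples of $1/N$. For any phase $\Phi$ with this property, van der Corput's estimate \cite[Theorem 5.9]{titch} gives $\sum_{n=1}^Ne^{\mathrm i\Phi(n)}=O(N^{1/2})$. We apply it to $\Phi_N(n)\pm n\pi\theta/\theta_0$ and to $2\Phi_N(n)$. For
\[
\phi_N=\cos(N\pi x_3)\sum_{n=1}^N\cos\Phi_N(n)\,Z_{nN}(r)\cos(n\pi\theta/\theta_0)
\]
and large $N$, this gives
\[
|\phi_N(r_1,\cdot)|\le CN^{1/2},\qquad \phi_N(r_s,0,x_3)=c_N\cos(N\pi x_3)\quad\text{with } c_N\ge N/C .
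\]

Let $\phi=\sum N^{-15/4-\alpha}\phi_N$, summed over $N=2,4,8,\dots$. Since $\|\phi_N\|_{C^2}\le CN^3$, this is a $C^2$ solution of \eqref{wave}. Bernstein's inequality gives $\|\phi_N(r_1,\cdot)\|_{C^{3,\alpha}}\le CN^{7/2+\alpha}$, so $\phi(r_1,\cdot)\in C^{3,\alpha}(\T)$. Thus
\[
\Psi_0=(0,\phi_\theta/r_1,\phi_{x_3},0,0)|_{r=r_1}
\]
is $C^{2,\alpha}$, and it satisfies \eqref{cp} by parity. On the other hand, the coefficient of $\sin(N\pi x_3)$ in $\phi_{x_3}(r_s,0,\cdot)$ has modulus at least $N^{-7/4-\alpha}/C$. The Fourier coefficients of a periodic $C^{2,\alpha}$ function are $O(N^{-2-\alpha})$. Therefore $\phi_{x_3}(r_s,\cdot)\notin C^{2,\alpha}(\T)$.

By Lemma \ref{super}, the family $(\Psi^--\bar\Psi^-)/\epsilon$ is precompact in $C^1$. Each limit as $\epsilon\to0$ solves the linearized system with data $\Psi_0$. By uniqueness for that system, $U_3^-/\epsilon\to\phi_{x_3}$ uniformly. Suppose that solutions with (1) and (2) exist along a sequence $\epsilon\to0$. By \eqref{rh2}, on the front
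\[
U_3^-=U_3^++[U_1]\p_{x_3}\xi=U_3^+-\sigma\p_{x_3}\xi+O(\epsilon^2).
\]
So $\phi_{x_3}(r_s,\cdot)$ is the uniform limit of the functions $\epsilon^{-1}\big(U_3^+(\xi,\cdot)-\sigma\p_{x_3}\xi\big)$, which are bounded in $C^{2,\alpha}(\T)$. It therefore belongs to $C^{2,\alpha}(\T)$, a contradiction.
\end{proof}

\end{document}
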